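\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\k{\mathsf{k}}
\def\D{\mathcal{D}}
\def\A{\mathfrak{A}}

\title{Unions of chains and Jordan types in the nilpotent commutator of a nilpotent matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a nilpotent matrix $B$ of Jordan type $P$ over an infinite field. The nilpotent matrices commuting with $B$ fall into cosets of the Jacobson radical of its centralizer. By theorems of Khatami and Basili, every Oblak process for $P$ computes the generic Jordan type on a general coset. We determine the generic Jordan type on every coset: it is the Greene--Kleitman partition of an explicit poset, and so the Robinson--Schensted shape of an explicit permutation. The same holds on all subquotients defined by convex subsets of the poset. We also strengthen Khatami's theorem to a description of all maximum unions of chains in the poset $\D_P$, and we show that such a greedy process cannot exist for every coset.
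\end{abstract}

\section*{Introduction}

Fix an infinite field $\k$ and a nilpotent $n\times n$ matrix $B$ over $\k$ of Jordan type $P$. Write $\mathcal C_B$ for the algebra of matrices commuting with $B$, and $\mathcal N_B$ for the set of its nilpotent elements. If $n_p$ is the multiplicity of $p$ in $P$, then reduction modulo the Jacobson radical is a surjection
$$\pi:\mathcal C_B\longrightarrow \prod_p \mathcal{M}at_{n_p}(\k),$$
and $\mathcal N_B$ is the union of the affine spaces $\pi^{-1}(N)$ with $N$ nilpotent.

The variety $\mathcal N_B$ is irreducible \cite{Basili03}, and its generic Jordan type is denoted by $Q(P)$. P.~Oblak found the largest part of $Q(P)$ in \cite{Oblak}. She conjectured that all the parts are obtained by repeatedly removing special chains, called $U$-chains, from a poset $\D_P$ (see \cite{BIK}). L.~Khatami proved in \cite[Theorem 2.5]{Kha} that, whatever choices are made, the first $r$ steps of such a process remove an $r$-$U$-chain of the largest possible size. So all these processes give one partition $\lambda_U(P)$. A.~Iarrobino and Khatami \cite{IK} showed that $\lambda_U(P)\le Q(P)\le\lambda(P)$, where $\lambda(P)$ is the Greene--Kleitman partition of $\D_P$. R.~Basili \cite{Basili22} then proved Oblak's conjecture $Q(P)=\lambda_U(P)$. She also proved that $Q(P)$ depends only on the pattern of zero entries in $\mathcal C_B$, which by the theorem of Gansner and Saks \cite{Gansner,Saks} gives $Q(P)=\lambda(P)$. J.~Irving, T.~Ko\v{s}ir and M.~Mastnak \cite{IKM} gave a second proof of the conjecture and described all $P$ with a given $Q(P)$. See \cite{KhaS,Kosir} for surveys.

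These results concern the fibers $\pi^{-1}(N)$ in which every component of $N$ is a single Jordan block. We call such fibers \emph{regular}. Our main result, Theorem \ref{fiber}, removes this restriction. We attach a poset $\D_{P,N}$ to every nilpotent $N$ and prove that
$$\text{a generic element of }\pi^{-1}(N)\text{ has Jordan type }\lambda(\D_{P,N}).$$
The theorem also gives the generic Jordan type on the subquotient attached to each convex subset of $\D_{P,N}$, and its proof constructs a matrix that attains all these types at once. The case $N=0$ gives the generic Jordan type in the radical of $\mathcal C_B$. The same construction applies to nilpotent representations of cyclic quivers (Theorem \ref{cyclic}). The analogous statement for quivers of type $A$ is due to A.~Garver, R.~Patrias and H.~Thomas \cite{GPT} (see also \cite{Deq}).

The first two sections treat $\D_P$ itself. In Section 1 we show that the numbers of points in the levels of any family of disjoint lattice paths are an explicit average of those of $U$-chains. In Section 2 we use this to strengthen Khatami's theorem. Theorem \ref{main} adds its converse and describes \emph{all} maximum unions of $r$ chains in terms of Oblak processes. The equalities $\lambda_U(P)=\lambda(P)=Q(P)$ are not new, but they receive a short independent proof along the way. Section 3 treats arbitrary fibers. There Proposition \ref{nogreedy} shows that the greedy principle behind Oblak's process fails for some fibers that are not regular.

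\section{Poset $\D_P$ and lattice paths}

\noindent{\bf Notation.} Let $V=\k^n$. We fix a Jordan basis $(u,p,k)$, with $1\le u\le p$ and $1\le k\le n_p$, in which $B$ sends $(u,p,k)$ to $(u+1,p,k)$ if $u<p$ and to $0$ if $u=p$. We call the basis vectors \emph{vertices}, and those with fixed $p$ and $k$ form a \emph{row}. Partitions are compared in the dominance order, that is, by their partial sums.

A \emph{site} is a pair $(x,y)$ of nonnegative integers, and its \emph{level} is $x+y+1$. We write $(x,y)\preceq(x',y')$ if $x\le x'$ and $y\ge y'$. Two sites are thus incomparable exactly when one is strictly smaller than the other in both coordinates. The vertex $(u,p,k)$ is placed at the site $(u-1,p-u)$, which has level $p$.

An element $A$ of $\mathcal C_B$ is determined by the vectors $A(1,p,k)$, which are arbitrary elements of $\ker B^p$. Hence the coefficient of a vertex $v'$ in $Av$ vanishes unless the site of $v$ is $\preceq$ the site of $v'$. Moreover, the block of $A$ on the $n_p$ vertices at one site of level $p$ is the same for all such sites. This block is the component $\pi_p(A)$ of $\pi(A)$.

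\begin{definition}
The poset $\D_P$ is the set of vertices with the following order. Vertices at different sites are compared as their sites are. Vertices at the same site are totally ordered by $k$.
\end{definition}

This is the poset of \cite{BIK} and \cite[Section 1]{Kha}, written in the coordinates $x,y$.

\begin{definition}[see \cite{Greene76}]
For a finite poset $S$, let $c_r(S)$ be the largest cardinality of a union of $r$ chains. A union of $r$ chains of this cardinality is called \emph{maximum}. The partition $\lambda(S)$ has parts $c_r(S)-c_{r-1}(S)$, and $\lambda(P)=\lambda(\D_P)$.
\end{definition}

\begin{definition}[{see \cite[Definitions 1.7 and 1.10]{Kha}}]
A set $\A=\{a_1<\dots<a_r\}$ of positive integers is \emph{sparse} if $a_{i+1}\ge a_i+2$ for all $i$. Put $\overline\A=\A\cup(\A+1)$ and $j_p=|\A\cap[1,p]|$. We \emph{mark} all sites whose level is in $\overline\A$, and in every other level $p$ we mark the sites with $\min(x,y)<j_p$. The \emph{$r$-$U$-chain} $U_\A$ is the set of vertices at marked sites, and $U_a=U_{\{a\}}$. We let $u_r(P)$ be the largest cardinality of an $r$-$U$-chain. The partition $\lambda_U(P)$ has parts $u_r(P)-u_{r-1}(P)$.
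\end{definition}

The set $U_\A$ is a union of $r$ chains. The $i$-th chain consists of the vertices with $\min(x,y)\ge i-1$ in levels $a_i$ and $a_i+1$, and those with $\min(x,y)=i-1$ in higher levels. In particular $u_r(P)\le c_r(\D_P)$.

For an integer $j\ge0$ put $\varphi_p(j)=j(p+1-j)$, and extend $\varphi_p$ linearly between consecutive integers. For $p\geq 1$ it is strictly increasing on $[0,\eta_p]$, where $\eta_p=\lfloor(p+1)/2\rfloor$. The identities
\begin{equation}\label{phi}
\varphi_{p}(j)=\varphi_{p-1}(j)+j,\qquad \varphi_p(j+1)=\varphi_{p-2}(j)+p
\end{equation}
hold for integers $j\ge 0$, and hence for all real $j\ge0$.

Let $m_p(\A)$ be the number of marked sites in level $p$. If $p\in\overline\A$, then $j_p=j_{p-2}+1$ and $m_p(\A)=p$. Otherwise $j_p=j_{p-1}=j_{p-2}$ and $m_p(\A)=2j_p<p$. In both cases \eqref{phi} gives
\begin{equation}\label{mA}
m_p(\A)=\varphi_p(j_p)-\varphi_{p-2}(j_{p-2}).
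\end{equation}
Therefore
\begin{equation}\label{size}
|U_\A|=\sum_{p\ge1}n_p\,m_p(\A)=\sum_{p\ge1}(n_p-n_{p+2})\,\varphi_p(j_p).
\end{equation}

\begin{definition}
A \emph{path} is a sequence of sites made of \emph{up steps} $(x,y)\to(x+1,y)$ and \emph{down steps} $(x,y)\to(x,y-1)$. Let $M\ge r$. An \emph{$r$-family of size $M$} is a system $\Gamma=(\Gamma_1,\dots,\Gamma_r)$ of pairwise disjoint paths such that $\Gamma_i$ runs from $(i-1,M)$ to $(M,i-1)$. We write $m_p(\Gamma)$ for the number of its sites in level $p$.
\end{definition}

The next lemma is a standard form of Viennot's shadow construction \cite{Viennot}.

\begin{lemma}\label{cover}
Let $X$ be a finite set of sites with no $r+1$ pairwise incomparable elements. For all large $M$, the set $X$ is contained in an $r$-family of size $M$.
\end{lemma}

\begin{proof}
Put $\delta=(1,1)$, and say that $w$ is \emph{under} $w'$ if $w\le w'$ in both coordinates. Define the rank of $v\in X$ to be the largest length of a sequence in $X$ that ends at $v$ and increases strictly in both coordinates. All ranks are at most $r$.

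Let $\Lambda_0=\emptyset$. Let $\Lambda_i$ consist of the sites that lie on a coordinate axis, under a point of rank $i$, or under a point of $\Lambda_{i-1}+\delta$. Then $\Lambda_{i-1}\subset\Lambda_i$, and $\Lambda_i$ contains every site under one of its points. By induction, $\Lambda_i$ consists of the sites with $\min(x,y)<i$ and finitely many others. So its rim
$$\Gamma_i=\{w\in\Lambda_i \mid w+\delta\notin\Lambda_i\}$$
is an infinite path that comes in along $x=i-1$ and leaves along $y=i-1$. If $i<j$ then $\Lambda_i+\delta\subset\Lambda_j$, so the rims are disjoint.

Let $v\in X$ have rank $i$, and let $j\le i$ be least with $v\in\Lambda_j$. The site $v+\delta$ is not on an axis. It is not under a point of rank $j$, since every point of $X$ that it lies under has rank greater than $i$. It is not under a point of $\Lambda_{j-1}+\delta$, since $v\notin\Lambda_{j-1}$. Thus $v\in\Gamma_j$. It remains to intersect $\Gamma_1,\dots,\Gamma_r$ with a large square $[0,M]^2$.
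\end{proof}

\begin{lemma}\label{J}
Let $\Gamma$ be an $r$-family of size $M$, and let $E_p$ be the number of its up steps that start in a level $\le p$. For $1\le p\le M$ there is a unique $J_p\in[0,\eta_p]$ with $\varphi_p(J_p)=E_p$. With $J_{-1}=J_0=0$, we have
$$J_{p-1}\le J_p\le \min(J_{p-2}+1,\ r).$$
\end{lemma}

\begin{proof}
Let $e_p=E_p-E_{p-1}$. Every path of $\Gamma$ begins and ends above level $M$. So for $p\le M$ the number of down steps into level $p$ is also $e_p$. Counting the steps into level $p$, and using that the paths are disjoint, we get
\begin{equation}\label{mG}
E_p-E_{p-2}=e_{p-1}+e_p=m_p(\Gamma)\le p.
\end{equation}

Let $\nu_p$ be the number of paths that visit a level $\le p$. Each of them has to climb back, so $\nu_{p-1}\le\nu_p\le e_p$. On $\Gamma_i$ both coordinates are at least $i-1$. Hence $\Gamma_i$ can visit a level $\le p$ only if $i\le\eta_p$, and so $\nu_p\le\eta_p$. The up steps of $\Gamma_i$ that start in levels $\le p$ have distinct starting abscissas in $[i-1,p-i]$, so there are at most $p-2i+2$ of them. This bound decreases with $i$, and therefore
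\begin{equation}\label{E}
E_p\le\sum_{i=1}^{\nu_p}(p-2i+2)=\varphi_p(\nu_p).
\end{equation}
Thus $J_p$ exists, is unique, and satisfies $J_p\le\nu_p\le r$.

By \eqref{phi} and \eqref{mG},
\begin{align*}
\varphi_p(J_{p-1})&=E_{p-1}+J_{p-1}\le E_{p-1}+e_p=E_p,\\
\varphi_p(J_{p-2}+1)&=E_{p-2}+p\ge E_p.
\end{align*}
Both $J_{p-1}$ and $J_{p-2}+1$ lie in $[0,\eta_p]$, where $\varphi_p$ is strictly increasing. The inequalities follow.
\end{proof}

\begin{definition}\label{round}
Keep the notation of Lemma \ref{J}, and let $\xi\in[0,1)$. The integers $j_p(\xi)=\lfloor J_p+\xi\rfloor$ satisfy the same inequalities as the $J_p$. So the levels $p\in[1,M]$ with $j_p(\xi)>j_{p-1}(\xi)$ form a sparse set with at most $r$ elements. We complete it to a sparse set $\A(\xi)$ with $r$ elements by adjoining $M+2,M+4,\dots$ as needed. The sets $\A(\xi)$ are the \emph{roundings} of $\Gamma$.
\end{definition}

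There are finitely many roundings, and each occurs for an interval of $\xi$ of positive length.

\begin{proposition}\label{average}
Let $\Gamma$ be an $r$-family of size $M$, and let $1\le p\le M$.
\begin{enumerate}[(a)]
\item We have $m_p(\Gamma)=\int_0^1 m_p(\A(\xi))\,d\xi$.
\item If $m_p(\A(\xi))=2j<p$ for all $\xi$, then $\Gamma$ contains all sites of level $p$ with $\min(x,y)<j$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The function $j_p(\xi)$ takes at most two consecutive integer values and has mean $J_p$. Since $\varphi_p$ is linear between these values, $\varphi_p(j_p(\xi))$ has mean $E_p$. Now compare \eqref{mA} with \eqref{mG}.

(b) Here $j_{p-1}(\xi)=j_p(\xi)=j$ for all $\xi$. So $J_{p-1}=J_p=j$, and $e_p=j$ by \eqref{phi}. From $J_p\le\nu_p\le e_p$ we get $\nu_p=j$, so \eqref{E} is an equality. Hence, for each $i\le j$, the path $\Gamma_i$ has an up step that starts in a level $\le p$ with abscissa $p-i$. That step starts at $(p-i,i-1)$. Exchanging $x$ with $y$ and reversing the paths gives a family with the same numbers $E_p$. So $\Gamma$ contains $(i-1,p-i)$ as well.
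\end{proof}

\section{Maximality of Oblak Partitions}

For $a\ge1$, let $P^{a}$ be the partition in which $p$ has multiplicity $n_p$ if $p<a$, and $n_{p+2}$ if $p\ge a$. There is a bijection $\iota:\D_{P^a}\to\D_P\setminus U_a$. It fixes $(u,p,k)$ if $p<a$, and sends it to $(u+1,p+2,k)$ if $p\ge a$. We write $f(a)=|U_a|$.

\begin{definition}[{see \cite[Definition 2.1]{Kha}}]
A \emph{$U$-process}, or Oblak process, for $P$ is a sequence $(C_1,C_2,\dots)$ of subsets of $\D_P$ of the following form. The set $C_1$ is $U_a$ for some $a$ that maximizes $f$, and $(C_2,C_3,\dots)$ is the image under $\iota$ of a $U$-process for $P^a$. Once $\D_P$ is exhausted, the $C_i$ are empty. A set of the form $C_1\cup\dots\cup C_r$ is an \emph{Oblak set of order $r$}.
\end{definition}

The next two lemmas refine \cite[Propositions 2.4 and 1.14]{Kha}. The exchange in Lemma \ref{exchange} is Khatami's. We prove it in a strict form, which gives part (b).

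\begin{lemma}\label{contract}
Fix $a,r\ge1$. The sets $U_a\cup\iota(U')$, where $U'$ is an $(r-1)$-$U$-chain of $\D_{P^a}$, are exactly the $r$-$U$-chains $U_\A$ with $\{a,a+1\}\subset\overline\A$.
\end{lemma}

\begin{proof}
The sets $\overline\A$ are the finite sets of positive integers whose maximal runs of consecutive integers have even length. The operation
$$Z\longmapsto\{p\in Z\mid p<a\}\cup\{a,a+1\}\cup\{p+2\mid p\in Z,\ p\ge a\}$$
either lengthens one run by two or creates a run of length two. So it is a bijection from such sets onto those that contain $a$ and $a+1$.

Suppose that it sends $\overline{\A'}$ to $\overline\A$. Then $U_\A$ and $U_a\cup\iota(U_{\A'})$ agree in levels below $a$, and both contain levels $a$ and $a+1$. Let $p>a+1$. If $p\in\overline\A$, both contain level $p$. Otherwise $j_p(\A)=j_{p-2}(\A')+1$. As $\iota$ shifts sites by $(1,1)$ and $U_a$ supplies the sites with $\min(x,y)=0$, the two sets agree in level $p$.
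\end{proof}

\begin{lemma}\label{exchange}
Suppose that $a$ maximizes $f$, that $|\A|=r\ge1$, and that $|U_\A|=u_r(P)$.
\begin{enumerate}[(a)]
\item There is an $r$-$U$-chain $U_{\mathfrak B}$ of size $u_r(P)$ with $\{a,a+1\}\subset\overline{\mathfrak B}$.
\item There is an integer $b$ that maximizes $f$ and satisfies $\{b,b+1\}\subset\overline\A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are clear if $\{a,a+1\}\subset\overline\A$, so assume otherwise. In particular $a\notin\A$. We will find $b\in\A$ such that $\mathfrak B=(\A\setminus\{b\})\cup\{a\}$ is sparse and
\begin{equation}\label{gain}
\Delta:=|U_{\mathfrak B}|-|U_\A|\ge\theta\,(f(a)-f(b))\quad\text{for some }\theta>0.
\end{equation}
Since $\Delta\le0$ and $f(a)\ge f(b)$, this proves both parts.

We compute $\Delta$ from \eqref{size}, using
$$\varphi_p(j)-\varphi_p(j-1)=p+2-2j,\qquad f(p)-f(p+1)=p\,(n_p-n_{p+2}).$$
The second identity is itself a case of \eqref{size}. Let $i$ be the number of elements of $\A$ less than $a$.

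\medskip
\noindent{\bf Case 1.} Suppose that $i=0$. Take $b=a_1$. Then $j_p$ rises from $0$ to $1$ for $a\le p<b$, and $\Delta=f(a)-f(b)$.

\medskip
\noindent{\bf Case 2.} Suppose that $i\ge1$ and $a+1\in\A$. Then $a\notin\overline\A$, so $a\ge a_i+2\ge 2i+1$. Take $b=a+1$. Only $j_a$ changes, from $i$ to $i+1$, and
$$\Delta=(1-2i/a)\,(f(a)-f(b)).$$

\noindent{\bf Case 3.} Suppose that $i\ge1$ and $a+1\notin\A$. Take $b=a_i$. Then $j_p$ drops from $i$ to $i-1$ for $b\le p<a$. Put $\theta_p=1-(2i-2)/p$. These numbers are nondecreasing, and $\theta_b>0$ because $b\ge 2i-1$. Summation by parts gives
\begin{align*}
\Delta&=\sum_{p=b}^{a-1}\theta_p\,(f(p+1)-f(p))\\
&=\theta_b\,(f(a)-f(b))+\sum_{p=b+1}^{a-1}(\theta_p-\theta_{p-1})(f(a)-f(p)).
\end{align*}
The last sum is nonnegative, so \eqref{gain} holds.
\end{proof}

For an $r$-family $\Gamma$, let $[\Gamma]$ be the set of vertices of $\D_P$ whose sites lie on $\Gamma$. It is a union of $r$ chains. In the next theorem, the size of a family is at least the largest part of $P$.

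\begin{theorem}\label{main}
Let $P$ be a partition and let $r\ge1$.
\begin{enumerate}[(a)]
\item The Oblak sets of order $r$ are exactly the $r$-$U$-chains that are maximum unions of $r$ chains. In particular, every $U$-process satisfies $(|C_1|,|C_2|,\dots)=\lambda_U(P)=\lambda(P)$.
\item The maximum unions of $r$ chains in $\D_P$ are exactly the sets $[\Gamma]$, where $\Gamma$ is an $r$-family such that $U_\A$ is an Oblak set of order $r$ for every rounding $\A$ of $\Gamma$.
\item If there is only one Oblak set of order $r$, then it is the only maximum union of $r$ chains.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas \ref{contract} and \ref{exchange}(a), we have
$$u_r(P)=f(a)+u_{r-1}(P^a)$$
whenever $a$ maximizes $f$. By Lemma \ref{contract} and induction on $r$, every Oblak set of order $r$ is therefore an $r$-$U$-chain of size $u_r(P)$. This much is \cite[Theorem 2.5]{Kha}.

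Conversely, let $U_\A$ be an $r$-$U$-chain of size $u_r(P)$, and take $b$ as in Lemma \ref{exchange}(b). Then $U_\A=U_b\cup\iota(U')$, where $U'$ is an $(r-1)$-$U$-chain of $\D_{P^b}$ of size $u_{r-1}(P^b)$. By induction $U'$ is an Oblak set, and hence so is $U_\A$.

For any $r$-family $\Gamma$, Proposition \ref{average}(a) gives
\begin{equation}\label{int}
|[\Gamma]|=\sum_p n_p\,m_p(\Gamma)=\int_0^1|U_{\A(\xi)}|\,d\xi\le u_r(P).
\end{equation}
Equality holds exactly when every $U_{\A(\xi)}$ has size $u_r(P)$. By Lemma \ref{cover}, every union of $r$ chains lies in some $[\Gamma]$, and a maximum union must then equal $[\Gamma]$. So $c_r(\D_P)=u_r(P)$, and (a) and (b) follow.

For (c), let $U$ be the Oblak set and let $[\Gamma]$ be a maximum union. By (b), $U_{\A(\xi)}=U$ for all $\xi$. So for each part $p$ of $P$, the number $m_p(\A(\xi))$ does not depend on $\xi$. If it is $p$, then $\Gamma$ covers level $p$ by Proposition \ref{average}(a). If not, Proposition \ref{average}(b) applies. Thus $U\subset[\Gamma]$, and the two sets have the same size.
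\end{proof}

\begin{example}
A maximum union need not be a $U$-chain. For $P=(4,3,2,1)$, the sites
$$(0,3),\ (0,2),\ (0,1),\ (1,1),\ (2,1),\ (2,0),\ (3,0)$$
carry a maximum chain. It has $0,1,3,3$ vertices in levels $1,2,3,4$. This is the average of the counts $0,2,3,2$ for $U_2$ and $0,0,3,4$ for $U_3$.
\end{example}

\section{Generic Partitions of the Fibers}

Let $N=(N_p)$ be a nilpotent element of $\prod_p\mathcal Mat_{n_p}(\k)$. After changing the cyclic vectors $(1,p,k)$, we may assume that each $N_p$ is in Jordan form. The rows of length $p$ then split into \emph{stacks} of consecutive rows, one for each Jordan block. The matrix $N_p$ sends the $k$-th basis vector to the $(k+1)$-st if rows $k$ and $k+1$ lie in one stack, and to $0$ otherwise.

\begin{definition}
The poset $\D_{P,N}$ is obtained from $\D_P$ by declaring two vertices at the same site to be incomparable when they belong to different stacks.
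\end{definition}

A matrix indexed by a poset is \emph{supported} on it if the coefficient of $v'$ in the image of $v$ vanishes unless $v<v'$. Every $A\in\pi^{-1}(N)$ is supported on $\D_{P,N}$.

A subset $S$ is \emph{convex} if it contains every element that lies between two of its elements. In that case the filter $F$ generated by $S$ and the set $F\setminus S$ both span $A$-invariant subspaces, and $A$ acts on their quotient $V_S$ by the principal submatrix $A[S]$. The spaces $B^iV$ and $\ker B^j$ are spanned by filters. So their sums and intersections, and all quotients of one of these by another, are of the form $V_S$.

We use the lemma of Lindstr\"om, Gessel and Viennot \cite{Lindstrom,GV}. It states that, in a finite weighted acyclic digraph, a minor of the matrix of path sums is a sum over the systems of vertex-disjoint paths joining the chosen initial and terminal vertices. Each system contributes its weight times the sign of the permutation it induces.

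The next lemma goes back to Gansner and Saks \cite{Gansner,Saks}.

\begin{lemma}\label{minor}
Let $A$ be a nilpotent matrix of Jordan type $(q_1,q_2,\dots)$, and let $R(s)=s(I-sA)^{-1}$.
\begin{enumerate}[(a)]
\item The largest degree in $s$ of a minor of $R(s)$ of order at most $r$ is $q_1+\dots+q_r$.
\item If $A$ is supported on a poset $S$, then its Jordan type is at most $\lambda(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the Cauchy--Binet formula this degree is invariant under conjugation, so let $A$ be in Jordan form. A nonzero minor of order at most $r$ is, up to sign, a product of minors from at most $r$ blocks. On a block of size $q$ we have $\det(I-sA)=1$. So by Jacobi's identity a minor of order $l$ is $\pm s^l$ times a minor of $I-sA$ of order $q-l$, and it has degree at most $q$. The corner entry of the block is $s^q$, so the bound is attained.

(b) An entry of $R(s)$ is a weighted sum over chains of $S$, with a factor $s$ for each element. So a minor of order at most $r$ is a signed sum over systems of at most $r$ disjoint chains, and it has degree at most $c_r(S)$.
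\end{proof}

The entries of a matrix commuting with $B$ are not independent, so terms in these minors could cancel. We avoid this with a matrix that comes from a planar network.

\begin{definition}
The \emph{height} $h(\gamma)$ of a path $\gamma$ is the sum of the levels of its sites, the first one omitted. Let $S$ be a finite set of sites, ordered by $\preceq$. A \emph{link} of $S$ is a path with at least one step that meets $S$ exactly in its two ends. For $z\in\k$, define a matrix $A_z(S)$ supported on $S$ by
$$A_z(S)\,v=\sum_{\gamma}z^{h(\gamma)}\,\mathrm{end}(\gamma),$$
where $\gamma$ runs over the links starting at $v\in S$.
\end{definition}

If $S'$ is convex in $S$, then the links of $S'$ are the links of $S$ with both ends in $S'$. Hence
\begin{equation}\label{restrict}
A_z(S)[S']=A_z(S').
\end{equation}

\begin{proposition}\label{planar}
The matrix $A_z(S)$ has Jordan type $\lambda(S)$ for all but finitely many $z\in\k$. In characteristic zero one can take $z=1$.
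\end{proposition}

\begin{proof}
Let $(q_1,q_2,\dots)$ be the Jordan type of $A_z(S)$, and fix $r\le|S|$. Using Lemma \ref{cover}, choose $M$ so that $S\subset[0,M-1]^2$ and every union of $r$ chains of $S$ lies in an $r$-family of size $M$. Let $H$ be the $r\times r$ matrix with entries
$$H_{ji}=\sum_{\gamma:\,(i-1,M)\to(M,j-1)}z^{h(\gamma)}s^{|\gamma\cap S|}.$$
Cut each path that meets $S$ at its sites in $S$. The inner pieces are links, so
$$H=H_0+G_1\cdot s\,(I-sA_z(S))^{-1}\cdot G_2.$$
Here $H_0$ counts the paths that miss $S$, while $G_2$ and $G_1$ count the initial and final pieces. None of the three involves $s$. Expanding $\det H$ and applying the Cauchy--Binet formula and Lemma \ref{minor}(a), we obtain
\begin{equation}\label{deg}
\deg_s\det H\le q_1+\dots+q_r.
\end{equation}

By planarity, disjoint paths must join $(i-1,M)$ to $(M,i-1)$ for each $i$. So the Lindstr\"om--Gessel--Viennot lemma gives
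$$\det H=\sum_\Gamma z^{h(\Gamma)}s^{|\Gamma\cap S|},$$
where $\Gamma$ runs over the $r$-families and $h(\Gamma)=\sum_i h(\Gamma_i)$. Each path meets $S$ in a chain, so the largest value of $|\Gamma\cap S|$ is $c_r(S)$. Call $\Gamma$ \emph{optimal} if it attains this value. The coefficient of $s^{c_r(S)}$ is
$$g_r(z)=\sum_{\Gamma\text{ optimal}}z^{h(\Gamma)}.$$

\noindent{\bf Claim.} Exactly one optimal family has the least height.

The path $\Gamma_i$ has one site on each diagonal $x-y=t$ with $|t|\le M-i+1$, and it is lower than $\Gamma_{i+1}$ on every diagonal that both meet. Given families $\Gamma$ and $\Gamma'$, take for each $i$ and $t$ the lower of the sites of $\Gamma_i$ and $\Gamma'_i$. This gives an $r$-family $\Gamma^-$, and the higher sites give an $r$-family $\Gamma^+$. Together $\Gamma^-$ and $\Gamma^+$ use the same multiset of sites as $\Gamma$ and $\Gamma'$. So if $\Gamma$ and $\Gamma'$ are optimal, then so is $\Gamma^-$. If both have the least height, then $\Gamma=\Gamma^-=\Gamma'$. This proves the claim.

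\medskip
The lowest coefficient of $g_r$ is thus $1$, so $g_r$ is a nonzero polynomial in every characteristic. In characteristic zero, $g_r(1)\ne0$. If $g_r(z)\ne0$ for all $r\le|S|$, then \eqref{deg} shows that the Jordan type is at least $\lambda(S)$. Lemma \ref{minor}(b) gives equality.
\end{proof}

We now embed $\D_{P,N}$ in the set of sites so that $B$ becomes a translation. Let $L$ be the number of rows. Number them $\sigma=0,\dots,L-1$ by decreasing length, and for equal lengths by increasing $k$. Let $\tau$ be the numbering obtained from $\sigma$ by reversing the order inside each stack. For a vertex $v$ at the site $(x,y)$, in the row with numbers $\sigma$ and $\tau$, put
\begin{equation}\label{Theta}
\Theta(v)=(X,Y)=(Lx+\sigma,\ Ly+\tau).
\end{equation}

\begin{lemma}\label{embed}
The map $\Theta$ is an isomorphism from $\D_{P,N}$ onto a set of sites $\mathcal S$. If we identify vertices with their images, then $A_z(\mathcal S)$ commutes with $B$.
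\end{lemma}

\begin{proof}
The coordinate $X$ determines $v$, so $\Theta$ is injective. If $\Theta(v)\preceq\Theta(v')$, then $(x,y)\preceq(x',y')$. Conversely, suppose that $(x,y)\preceq(x',y')$ and that these sites differ. If $x=x'$, then the row of $v$ is the longer one and $\sigma<\sigma'$. If $y=y'$, then it is the shorter one and $\tau>\tau'$. It follows that $\Theta(v)\preceq\Theta(v')$. Finally, for vertices at the same site, $\Theta(v)\preceq\Theta(v')$ means that $\sigma\le\sigma'$ and $\tau\ge\tau'$. This holds exactly when they lie in one stack and $k\le k'$.

Let $T$ be the translation by $(L,-L)$. It preserves levels and maps the sites with $Y\ge L$ bijectively onto those with $X\ge L$. It also maps $\mathcal S\cap\{Y\ge L\}$ onto $\mathcal S\cap\{X\ge L\}$. The matrix $B$ acts as $T$ on vertices with $Y\ge L$ and kills the others.

Along a path, $X$ does not decrease and $Y$ does not increase. So if $Bv\ne0$, then $T$ is a height-preserving bijection from the links that start at $v$ and end in $\{Y\ge L\}$ onto the links that start at $Bv$. The remaining links from $v$ end at vertices killed by $B$. If $Bv=0$, then all links from $v$ end at such vertices. In both cases $BA_z(\mathcal S)v=A_z(\mathcal S)Bv$.
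\end{proof}

\begin{theorem}\label{fiber}
Let $\k$ be an infinite field, let $P$ be a partition, and let $N\in\prod_p\mathcal Mat_{n_p}(\k)$ be nilpotent. For every $A\in\pi^{-1}(N)$ and every convex subset $S$ of $\D_{P,N}$, the Jordan type of $A$ on $V_S$ is at most $\lambda(S)$. Equality holds for all $S$ simultaneously on a nonempty Zariski open subset of $\pi^{-1}(N)$.

In particular, the generic Jordan type on $\pi^{-1}(N)$ is $\lambda(\D_{P,N})$.
\end{theorem}

\begin{proof}
The inequality is Lemma \ref{minor}(b). Equality is then an open condition, since it bounds the ranks of the powers of the matrices $A[S]$ from below. It remains to find one point of $\pi^{-1}(N)$ where it holds.

By Proposition \ref{planar} and \eqref{restrict}, we can choose $z$ so that $A=A_z(\mathcal S)$ has Jordan type $\lambda(S)$ on $V_S$ for every convex $S$. By Lemma \ref{embed}, $A$ lies in $\mathcal C_B$ and is supported on $\D_{P,N}$. So $\pi_p(A)$ is block diagonal, with one strictly triangular block for each stack.

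The vertices of one stack at one site form a convex chain, so each of these blocks has a single Jordan block. If $e$ is the first basis vector of the stack, then $e,\pi_p(A)e,\pi_p(A)^2e,\dots$ is a triangular change of basis that turns the block into the corresponding block of $N_p$. Make this change of basis at all sites of level $p$, for every stack. The resulting matrix $g$ is a unit of $\mathcal C_B$. It preserves the span of each filter of $\D_{P,N}$, so it acts invertibly on each $V_S$. Hence $g^{-1}Ag$ lies in $\pi^{-1}(N)$ and has the required Jordan types.
\end{proof}

Parts (b) and (c) of the next corollary extend to all fibers the formulas of Oblak \cite{Oblak} and Basili \cite{Basili03} for the largest part and the number of parts of $Q(P)$.

\begin{corollary}\label{formulas}
Let $Q(P,N)$ be the generic Jordan type on $\pi^{-1}(N)$. Let $\mu_p$ be the size of the largest Jordan block of $N_p$, and let $\kappa_p$ be the number of its blocks. Both are $0$ if $n_p=0$.
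\begin{enumerate}[(a)]
\item List the points \eqref{Theta} by increasing $X$. Then $Q(P,N)$ is the Robinson--Schensted shape of the resulting sequence of values $-Y$.
\item The largest part of $Q(P,N)$ is
$$\max_{a\ge1}\Big(a\mu_a+(a+1)\mu_{a+1}+2\sum_{p>a+1}\mu_p\Big).$$
\item The number of parts of $Q(P,N)$ is the maximum of $\sum_{a\in\A}\kappa_a$ over all sparse sets $\A$.
\item If the fiber is regular, then $Q(P,N)=Q(P)=\lambda(P)=\lambda_U(P)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Chains of $\D_{P,N}$ correspond to increasing subsequences. By Greene's theorem \cite{Greene74}, the sum of the first $r$ rows of the shape is the largest size of a union of $r$ increasing subsequences.

(b) A chain uses at most one stack at each site. So the longest chains are as long as those of the partition with multiplicities $\mu_p$, and Theorem \ref{main}(a) applies with $r=1$.

(c) By Dilworth's theorem, the number of parts is the largest size of an antichain. An antichain has at most $\kappa_p$ vertices at a site of level $p$, and the levels of incomparable sites differ by at least two. Conversely, if $\A$ is sparse, then the sites $(i-1,a_i-i)$ are pairwise incomparable.

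(d) Here $\D_{P,N}=\D_P$. Every element of $\mathcal N_B$ is conjugate to a matrix supported on $\D_P$, so $Q(P)\le\lambda(P)=Q(P,N)\le Q(P)$. Now apply Theorem \ref{main}(a).
\end{proof}

\begin{example}
Let $P=(7,4,4,3)$, so that $Q(P)=(13,5)$, and let $N=0$. By Corollary \ref{formulas}, $Q(P,0)$ has three parts and the largest is $9$. Two chains cover all vertices except one row of length $4$. On the other hand, the vertices at $w$ and $w+(1,2)$, for the four sites $w$ of level $4$, form four disjoint antichains of size three. So $c_2=14$, and a generic element of the radical of $\mathcal C_B$ has Jordan type $(9,5,4)$.
\end{example}

A $U$-process produces a nested sequence of maximum unions of chains. One might hope for a similar process in every fiber. This is impossible.

\begin{proposition}\label{nogreedy}
Let $P=(7^5,5^4,3^{16})$, and let $N_7$, $N_5$, $N_3$ have Jordan types $(5)$, $(4)$, $(8,8)$. Then no maximum union of two chains in $\D_{P,N}$ is contained in a maximum union of three chains.
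\end{proposition}

\begin{proof}
The poset has $103$ vertices. Let $Z$ be the set of the $12$ vertices at $(1,3)$, $(2,2)$ and $(3,1)$. Its complement $Z^c$ is a union of three chains: level $7$, one stack of level $3$, and the other stack together with the vertices at $(0,4)$ and $(4,0)$.

For each of the three sites $w$ of level $3$, consider four groups of vertices: the two stacks at $w$, the vertices at $w+(1,1)$, and those at $w+(2,2)$. Their sizes are $8,8,4,5$, and the twelve groups are disjoint. One vertex from each of the four groups gives an antichain, so a union of three chains must miss one group entirely for each $w$. Hence $Z^c$, of size $91$, is the only maximum union of three chains.

List the $24$ vertices of each stack of level $3$ in increasing order. Do the same for the $25$ vertices at $(1,5),(2,4),\dots,(5,1)$. The sites $(0,2)$, $(1,1)$, $(2,0)$ occupy positions $1$--$8$, $9$--$16$, $17$--$24$ in the first two lists. In the third list these positions have abscissas in $\{1,2\}$, $\{2,3,4\}$, $\{4,5\}$ respectively. So for each $i\le24$, the $i$-th vertices of the three lists form an antichain. A union of two chains in $Z^c$ therefore has at most $91-24=67$ vertices.

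However, $\D_{P,N}$ contains the following two disjoint chains. The first consists of one stack of level $3$ and the vertices at $(0,6),(0,4),(4,0),(6,0)$, and has $42$ vertices. The second consists of the other stack at $(1,1)$ and the vertices at $(1,5),(1,3),(3,1),(5,1)$, and has $26$ vertices. Thus $c_2\ge68$.
\end{proof}

We end with the graded version of the construction. A nilpotent representation of the oriented cycle with $d$ vertices is a graded space $V=\bigoplus_{c\in\mathbb Z/d}V_c$ with a nilpotent operator $B$ of degree one. Choose the Jordan basis of $B$ to be homogeneous, and let $\D_c$ be the subposet of $\D_P$ formed by the vertices of degree $c$.

\begin{theorem}\label{cyclic}
Every nilpotent endomorphism of this representation has Jordan type at most $\lambda(\D_c)$ on $V_c$. There is one for which equality holds for all $c$.
\end{theorem}

\begin{proof}
An endomorphism is an element $A$ of $\mathcal C_B$ of degree zero. If $A$ is nilpotent, we can make each $\pi_p(A)$ strictly triangular by changing the cyclic vectors within each degree. Then $A|_{V_c}$ is supported on $\D_c$, and Lemma \ref{minor}(b) applies.

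For equality, define $\Theta$ with one stack for each length. Put $\mathcal S_c=\Theta(\D_c)$ and $A=\bigoplus_cA_z(\mathcal S_c)$. The translation $T$ maps $\mathcal S_c\cap\{Y\ge L\}$ onto $\mathcal S_{c+1}\cap\{X\ge L\}$. So the bijection of links in the proof of Lemma \ref{embed} shows that $AB=BA$. Now choose $z$ by Proposition \ref{planar}.
\end{proof}

Theorem \ref{fiber} finds the largest Jordan type in each fiber, but it does not list the smaller types that occur there. Nor have we settled the corresponding problem for the symplectic and orthogonal Lie algebras, where the analogue of the map $P\mapsto Q(P)$ was defined by D.~Panyushev \cite{Pa}.

\begin{thebibliography}{99}

\bibitem{Basili03} R.~Basili. On the irreducibility of commuting varieties of nilpotent matrices. {\em J. Algebra}, 268:58--80, 2003.

\bibitem{Basili22} R.~Basili. On the maximum nilpotent orbit which intersects the centralizer of a matrix. {\em Transform. Groups}, 27, 2022. Theorems 1.2 and 1.4 of arXiv:1710.03588.

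\bibitem{BIK} R.~Basili, A.~Iarrobino, and L.~Khatami. Commuting nilpotent matrices and Artinian algebras. {\em J. Commut. Algebra}, 2:295--325, 2010.

\bibitem{Deq} B.~Dequ\^ene. Canonically Jordan recoverable categories for modules over the path algebra of $A_n$ type quivers. arXiv:2308.16626.

\bibitem{Gansner} E.~R. Gansner. Acyclic digraphs, Young tableaux and nilpotent matrices. {\em SIAM J. Algebraic Discrete Methods}, 2:429--440, 1981.

\bibitem{GPT} A.~Garver, R.~Patrias, and H.~Thomas. Minuscule reverse plane partitions via quiver representations. arXiv:1812.08345.

\bibitem{GV} I.~Gessel and G.~Viennot. Binomial determinants, paths, and hook length formulae. {\em Adv. Math.}, 58:300--321, 1985.

\bibitem{Greene74} C.~Greene. An extension of Schensted's theorem. {\em Adv. Math.}, 14:254--265, 1974.

\bibitem{Greene76} C.~Greene. Some partitions associated with a partially ordered set. {\em J. Combin. Theory Ser. A}, 20:69--79, 1976.

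\bibitem{IK} A.~Iarrobino and L.~Khatami. Bound on the Jordan type of a generic nilpotent matrix commuting with a given matrix. {\em J. Algebraic Combin.}, 38:947--972, 2013.

\bibitem{IKM} J.~Irving, T.~Ko\v{s}ir, and M.~Mastnak. A proof of the Box Conjecture for commuting pairs of matrices. arXiv:2403.18574.

\bibitem{Kha} L.~Khatami. The poset of the nilpotent commutator of a nilpotent matrix. {\em Linear Algebra Appl.}, 439:3763--3776, 2013. Numbering as in arXiv:1202.6089.

\bibitem{KhaS} L.~Khatami. Commuting Jordan types: a survey. {\em Contemp. Math.}, 805:27--39, 2024.

\bibitem{Kosir} T.~Ko\v{s}ir. Jordan types for pairs of commuting nilpotent matrices: a survey. arXiv:2606.02026.

\bibitem{Lindstrom} B.~Lindstr\"om. On the vector representations of induced matroids. {\em Bull. London Math. Soc.}, 5:85--90, 1973.

\bibitem{Oblak} P.~Oblak. The upper bound for the index of nilpotency for a matrix commuting with a given nilpotent matrix. {\em Linear Multilinear Algebra}, 56:701--711, 2008.

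\bibitem{Pa} D.~I. Panyushev. Two results on centralisers of nilpotent elements. {\em J. Pure Appl. Algebra}, 212:774--779, 2008.

\bibitem{Saks} M.~Saks. Some sequences associated with combinatorial structures. {\em Discrete Math.}, 59:135--166, 1986.

\bibitem{Viennot} G.~Viennot. Une forme g\'eom\'etrique de la correspondance de Robinson--Schensted. {\em Lecture Notes in Math.}, 579:29--58, 1977.

\end{thebibliography}
\end{document}
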